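\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{recall}[subsubsection]{Recall}
\numberwithin{equation}{subsubsection}

\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\title[K\"unneth formulas and additivity: short proofs]{Short proofs of the motivic K\"unneth formulas and of the additivity of the Verdier pairing}
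\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Jin and Yang on K\"unneth formulas for motives and on the additivity of the Verdier pairing, in their original generality. The formulas for $f_*$, $f^!$ and $\uHom$ are three cases of one statement about adjoint functors. Additivity follows by taking the total cofiber of one morphism of four-dimensional cubes. The proof works in any constructible motivic derivator, and needs neither May's axioms, nor biduality, nor the composition of correspondences. We also recover the characterization of the characteristic class of a $cdh$-motive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Traces of motives}

\subsubsection{}
An endomorphism of a dualizable object has a trace. A constructible sheaf on a variety is rarely dualizable, but over a field the K\"unneth formulas provide a substitute for duality. They lead to the \emph{Verdier pairing} of two cohomological correspondences (\cite[III]{SGA5}), which includes both the local terms of the Lefschetz formula and the characteristic class of a sheaf.

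\subsubsection{}
Jin and Yang developed this theory for motives in \cite{JY}. Their two principal results are the K\"unneth formulas and the additivity of the pairing, from which they derive a characterization of the characteristic class. We reprove these three statements. We refer to \cite{JY} for definitions and for comparison, and use none of its results. The relative theory of \cite[Section 6]{JY} is not discussed.

\subsection{K\"unneth formulas for motives}

\subsubsection{}
Section~\ref{sec:kun} contains the proof of the following statement, which is \cite[Theorem 1.2.2]{JY}. It also covers the version for non-constructible objects (\cite[Theorem 2.4.6]{JY}).

\begin{theorem}[see Theorem~\ref{th:kun}]
Let $\T$ be a motivic triangulated category over a field $k$ satisfying the condition \textup{(RS)} of~\ref{rec:rs}. For $r=1,2$, let $f_r:X_r\to Y_r$ be a morphism of schemes, let $L_r\in\T_c(X_r)$ and let $M_r,N_r\in\T_c(Y_r)$. Put $f=f_1\times f_2$. Then the following canonical maps are invertible:
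\begin{align}
f_{1!}L_1\boxtimes f_{2!}L_2&\to f_!(L_1\boxtimes L_2),\label{k1}\\
f_{1*}L_1\boxtimes f_{2*}L_2&\to f_*(L_1\boxtimes L_2),\label{k2}\\
f_1^!N_1\boxtimes f_2^!N_2&\to f^!(N_1\boxtimes N_2),\label{k3}\\
\uHom(M_1,N_1)\boxtimes\uHom(M_2,N_2)&\to\uHom(M_1\boxtimes M_2,N_1\boxtimes N_2).\label{k4}
\end{align}
\end{theorem}

\subsubsection{}
We keep two ideas from \cite{JY}: working with one factor at a time, and reducing to Chow motives. In loc.\ cit.\ the last three formulas are proved in succession, each with its own diagram chase. Here they are proved together. The external product with a Chow motive is a smooth pull-back followed by a proper push-forward, and both operations commute with all three right adjoints. The same principle is familiar from the study of local acyclicity through dualizability (\cite{LZ}, \cite{Pre}, \cite{HM}), whose $2$-categorical framework we do not need.

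\subsection{Additivity of traces}

\subsubsection{}
Let $c=(c_1,c_2):C\to X_1\times X_2$ and $d=(d_1,d_2):D\to X_1\times X_2$ be morphisms, with fiber product $E$. The Verdier pairing of $u:c_1^*L_1\to c_2^!L_2$ and $v:d_2^*L_2\to d_1^!L_1$ is a map $\langle u,v\rangle:\one_E\to\K_E$ (see~\ref{num:pairing}). Traces are not additive for arbitrary morphisms of distinguished triangles (\cite{Fer}), so \cite[Theorem 1.4.4]{JY} is stated for coherent diagrams:

\begin{theorem}[see Theorem~\ref{th:add}]\label{intro:add}
Let $\mathcal{T}_c$ be a constructible motivic derivator whose underlying category satisfies \textup{(RS)}. For $r=1,2$, let $\Gamma_r\in\mathcal{T}_c(X_r,\Box)$ be a biCartesian square of the form
\[
\xymatrix@=16pt{L_r\ar[r]\ar[d]&M_r\ar[d]\\0\ar[r]&N_r.}
\]
Then any morphisms of coherent squares $u:c_1^*\Gamma_1\to c_2^!\Gamma_2$ and $v:d_2^*\Gamma_2\to d_1^!\Gamma_1$ satisfy
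\[
\langle u_M,v_M\rangle=\langle u_L,v_L\rangle+\langle u_N,v_N\rangle.
\]
\end{theorem}

\subsubsection{}
The proof in \cite{JY} defines the composition of correspondences, shows that $\langle u,v\rangle=\langle vu,1\rangle$, and rewrites the latter as a generalized trace. It then adapts the axioms (TC1)--(TC5) of \cite{May} and \cite{GPS} to Verdier duality. The later treatment in \cite[Lemma 3.2.5]{Jin2} refers back to this proof. For $h$-motives, see also \cite[Theorem 3.2.20]{Cis}.

For \emph{dualizable} objects, several proofs avoid May's axioms. Gallauer (\cite{Gal}) and Ponto--Shulman (\cite{PS}) obtain additivity from a general theory of traces of homotopy colimits in derivators. In stable $\infty$-categories there are proofs by categorification (\cite{Ram}, \cite{CCRY}). Closest in spirit to ours is a short explicit proof by Xiong (\cite{Xio}), which he applies to \'etale sheaves through an $\infty$-category of cohomological correspondences. In Theorem~\ref{intro:add} the motives are not dualizable, and no $\infty$-categorical enhancement is given.

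\subsubsection{}
Our argument is as follows. The objects $\DD\Gamma_1(i)\boxtimes\Gamma_2(j)$ form a diagram on the cube $\Box^{op}\times\Box$. The morphism $u$ gives a cone over the part $i\le j$, and $v$ gives a cocone under the part $j\le i$. On the diagonal they compose to the four pairings. The total cofiber of the composite vanishes because $\Gamma_2$ is biCartesian. On the other hand, this total cofiber detects the alternating sum of the diagonal entries (Lemma~\ref{lem:cube}). Since $u$ and $v$ enter separately, no reduction to a trace is needed.

The idea of collecting the traces at all vertices into one morphism comes from \cite{Gal} and \cite{PS}, and that of finding coefficients by testing on elementary diagrams appears in \cite{PS}. The external Hom which we use is constructed in \cite{GPS}, and in \cite{Gal} where it is attributed to Ayoub. We prove the one property of it that we need. Our contribution is Lemma~\ref{lem:cube}, which involves no monoidal structure and replaces the functoriality theory of traces, together with its direct application to the pairing.

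\subsection{The characteristic class}

\subsubsection{}
Write $C_X(M,u)=\langle u,1_M\rangle$ and $C_X(M)=C_X(M,1_M)$. In Section~\ref{sec:cc} we compute this class for Chow motives directly from the definition, without the Lefschetz--Verdier formula. Using Bondarko's weight structures as in \cite{JY}, we then recover the characterization of $C_X$ for $cdh$-motives by additivity and refined Gysin maps (\cite[Theorem 1.5.2]{JY}, see Theorem~\ref{th:cc}). Related computations of local terms are in \cite{Ols}.

\subsubsection*{\bf Notation and Conventions}
\begin{enumerate}
\item Schemes are separated and of finite type over a field $k$ of characteristic exponent $p$. Products are taken over $k$, and $A\boxtimes B=p_1^*A\otimes p_2^*B$.
\item For $a:X\to\Spec(k)$ we put $\K_X=a^!\one$ and $\DD M=\uHom(M,\K_X)$. Evaluation maps are denoted by $\epsilon$.
\item Coherent diagrams are covariant. The poset $\Box=\{0<1\}^2$ has elements $00,01,10,11$.
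\item References to \cite{JY} follow the numbering of the arXiv text.
\end{enumerate}

\section{K\"unneth formulas for motives}\label{sec:kun}

In this section $\T$ is a motivic triangulated category (\cite[Definition 2.4.45]{CD1}), and $\T_c$ is its subcategory of constructible objects.

\subsection{The six functors and d\'evissage}

\begin{recall}\label{rec:six}
We use the following parts of the six functors formalism (\cite{Ayo}, \cite[Section 2]{CD1}).
\begin{enumerate}
\item[(F1)] The functors $f_!$ satisfy base change and the projection formula. These isomorphisms are compatible with composition and with each other. For $f$ proper we have $f_!=f_*$, and they are the maps defined by adjunction.
\item[(F2)] Pull-back along a smooth morphism commutes with $f_*$, with $f^!$ and with $\uHom$, through the canonical exchange maps.
\end{enumerate}
\end{recall}

\begin{recall}\label{rec:rs}
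The condition (RS) of \cite[2.4.1]{BD} and \cite[2.1.12]{JY} asks for one of two things: either $k$ is perfect and admits strong resolution of singularities, or $\T$ is $\mathbb{Z}[1/p]$-linear and receives a premotivic adjunction from $\mathbf{SH}$. We use it only through three known consequences, on which \cite{JY} also relies.
\begin{enumerate}
\item[(R1)] As a thick subcategory, $\T_c(X)$ is generated by the objects $\varphi_*\one_W(n)$, where $\varphi:W\to X$ is proper, $n\in\mathbb{Z}$, and $W$ is smooth over a finite purely inseparable extension of $k$ (\cite[Section 2.4]{BD}, \cite[Proposition 3.1.3]{EK}).
\item[(R2)] The six functors preserve constructible objects (\cite[Section 2.2]{Ayo}, \cite[Theorem 6.4]{CD2}, \cite[Section 2.4]{BD}).
\item[(R3)] If $k'/k$ is finite and purely inseparable, then pull-back along $\rho:Y_{k'}\to Y$ is an equivalence.
\end{enumerate}
Statement (R3) is empty for perfect $k$, and is \cite[Theorem 2.1.1]{EK} for $\mathbf{SH}[1/p]$. It passes to $\T$ as follows. The counit of $(\rho^*,\rho_*)$ is invertible by proper base change and nil-invariance. The unit is the tensor product with $\one\to\rho_*\one$, and this map comes from $\mathbf{SH}$.
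\end{recall}

\subsubsection{}\label{num:G}
To treat non-constructible objects we consider the following condition.
\begin{enumerate}
\item[(G)] Each $\T(X)$ is generated by $\T_c(X)$ as a localizing subcategory, and the functors $f_*$, $f^!$ and $\uHom(M,-)$, for $M$ constructible, preserve direct sums.
\end{enumerate}
It holds when the constructible objects are compact generators, as in $\mathbf{SH}$ and $\mathbf{DM}_{cdh}$. It is implicit in the d\'evissage by direct sums in \cite[2.1.10--2.1.13]{JY}; see also Remark~\ref{rk:sums}.

\subsection{External products and right adjoints}

\subsubsection{}
Let $(\Phi,\Psi)$ be one of the adjoint pairs
\[
(f^*,f_*),\qquad(f_!,f^!),\qquad(M\otimes-,\ \uHom(M,-)),
\]
with $M$ constructible. For a scheme $X$, let $(\Phi_X,\Psi_X)$ be the pair of the same type attached to $1_X\times f$ or to $\one_X\boxtimes M$. For $L\in\T(X)$ there is an isomorphism
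\begin{equation}\label{eq:left}
\Phi_X(L\boxtimes N)\simeq L\boxtimes\Phi N.
\end{equation}
It comes from (F1) in the second case and from the monoidal structure in the other two. It is natural in $L$ and $N$, and compatible with pull-back in $X$. We define
\[
\kappa_L:L\boxtimes\Psi N\to\Psi_X(L\boxtimes N)
\]
as the adjoint of $\Phi_X(L\boxtimes\Psi N)\simeq L\boxtimes\Phi\Psi N\to L\boxtimes N$.

\begin{proposition}\label{prop:kappa}
Assume \textup{(RS)}. Then $\kappa_L$ is invertible for all constructible $L$ and all $N$. If \textup{(G)} holds, it is invertible for all $L$ and $N$.
\end{proposition}

\begin{proof}
First let $L=\one_W$, with $W$ smooth over a finite purely inseparable extension $k'$. Then $\kappa_L$ is the exchange map between $\Psi$ and pull-back along the projections $W\times Y\to Y$. Factor these as $W\times Y\to Y_{k'}\to Y$. The exchange map for the first arrow is invertible by (F2). The one for the second arrow is the mate of an isomorphism along equivalences by (R3), so it is invertible too. Tate twists are equivalences commuting with $\Phi$, hence $\kappa_I$ is invertible for $I=\one_W(n)$.

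Next let $L=\varphi_*I$ with $\varphi:W\to X$ proper, and write $\varphi$ also for its base changes. The counit $\varphi^*L\to I$ gives by adjunction a map $\lambda:L\boxtimes A\to\varphi_*(I\boxtimes A)$, which is invertible for every $A$ by (F1). Passing to right adjoints in $\Phi_W\varphi^*\simeq\varphi^*\Phi_X$ gives $\varphi_*\Psi_W\simeq\Psi_X\varphi_*$. Consider the diagram
\[
\xymatrix@C=32pt{
L\boxtimes\Psi N\ar[rr]^-{\kappa_L}\ar[d]_-{\lambda}^-{\wr}&&\Psi_X(L\boxtimes N)\ar[d]^-{\Psi_X\lambda}_-{\wr}\\
\varphi_*(I\boxtimes\Psi N)\ar[r]^-{\varphi_*\kappa_I}&\varphi_*\Psi_W(I\boxtimes N)\ar[r]^-{\sim}&\Psi_X\varphi_*(I\boxtimes N).
}
\]
Since \eqref{eq:left} is natural and compatible with $\varphi^*$, both paths are adjoint to the product of the two counits, $\varphi^*L\boxtimes\Phi\Psi N\to I\boxtimes N$. So the diagram commutes and $\kappa_L$ is invertible.

Finally, the objects $L$ for which $\kappa_L$ is invertible form a thick subcategory, which is closed under sums if (G) holds. We conclude by (R1).
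\end{proof}

\begin{theorem}\label{th:kun}
Let $\T$ be a motivic triangulated category.
\begin{enumerate}
\item The map \eqref{k1} is invertible for all objects, also when $k$ is replaced by an arbitrary base scheme.
\item Under \textup{(RS)}, the maps \eqref{k2}, \eqref{k3} and \eqref{k4} are invertible for constructible objects.
\item Under \textup{(RS)} and \textup{(G)}, they are invertible for arbitrary $L_r$, $N_r$ and constructible $M_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\Phi_1,\Psi_1)$ and $(\Phi_2,\Psi_2)$ be two pairs of the same type. Write $\Phi_1\times1$, $1\times\Phi_2$, etc.\ for their extensions to products. Put $\Phi=(\Phi_1\times1)(1\times\Phi_2)$, and let $\Psi$ be its right adjoint. Applying \eqref{eq:left} twice gives
\[
\Phi(A_1\boxtimes A_2)\simeq\Phi_1A_1\boxtimes\Phi_2A_2.
\]
This works over any base and gives (1).

Each of the other three maps is, by definition, adjoint to
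\[
\Phi(\Psi_1A_1\boxtimes\Psi_2A_2)\simeq\Phi_1\Psi_1A_1\boxtimes\Phi_2\Psi_2A_2\to A_1\boxtimes A_2.
\]
Applying the two counits one after the other, we see that it equals
\[
\Psi_1A_1\boxtimes\Psi_2A_2\xrightarrow{\kappa}(1\times\Psi_2)(\Psi_1A_1\boxtimes A_2)\xrightarrow{\kappa}\Psi(A_1\boxtimes A_2).
\]
Proposition~\ref{prop:kappa} applies to the first arrow with $L=\Psi_1A_1$, which in case (2) is constructible by (R2). It applies to the second arrow with $L=A_2$, the two factors being exchanged.
\end{proof}

\section{Additivity in stable derivators}\label{sec:der}

In this section $\D$ is a stable derivator. We evaluate it only on finite posets, and we call the objects of $\D(\pt)$ simply \emph{objects}.

\subsection{Total cofibers}

\begin{recall}\label{rec:der}
We need the following elementary facts (see \cite[Sections 1, 3 and 4]{Gro}). Isomorphisms in $\D(I)$ are detected at the elements of $I$. Left Kan extension from an upper subset and right Kan extension from a lower subset are extensions by zero. For an object $P$ and a convex subset $Z\subset I$, we write $P_Z\in\D(I)$ for the constant diagram on $Z$, extended by zero first to the upper subset generated by $Z$ and then to $I$.
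\begin{enumerate}
\item[(D1)] The restriction $\Hom(A,B)\to\Hom(A|_Z,B|_Z)$ is bijective if $Z$ is an upper subset outside which $A$ vanishes, or a lower subset outside which $B$ vanishes.
\item[(D2)] If a section $\sigma$ of $\rho:I\to I'$ is left adjoint to $\rho$, then $\sigma^*$ induces a bijection $\Hom(\rho^*A,B)\simeq\Hom(A,\sigma^*B)$, by $2$-functoriality. In particular, if $I$ has a least element, a map out of a constant diagram amounts to its value at that element. Dually, if $I$ has a greatest element, a map into a constant diagram amounts to its value there.
\item[(D3)] The cone functor $\D(\{0<1\}\times I)\to\D(I)$ is additive and commutes with restriction in $I$. It sends invertible arrows to $0$, and it sends $0\to A$ to $A$ and $A\to0$ to $\Sigma A$, naturally in $A$. Cones in different directions commute. The \emph{total cofiber} $\Tot$ of a cube is obtained by taking the cone in every direction. It vanishes on biCartesian squares.
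\end{enumerate}
\end{recall}

\subsubsection{}
Let $Q=\Box^{op}\times\Box$. Thus $(i,j)\le(i',j')$ means that $i'\le i$ and $j\le j'$ in $\Box$. Put
\[
U=\{(i,j)\in Q:i\le j\},\qquad V=\{(i,j)\in Q:j\le i\}.
\]
Then $U$ is an upper subset, $V$ is a lower subset, and $U\cap V$ is the diagonal, a discrete poset with four elements.

\begin{lemma}\label{lem:cube}
Let $P$ and $K$ be objects, and let $B\in\D(Q)$ be such that $B(a,-)$ is biCartesian for every $a\in\Box$. Let $\theta:P_U\to K_V$ be a morphism which factors through $B$, and let $t_a:P\to K$ be its value at $(a,a)$. Then
\[
t_{00}-t_{01}-t_{10}+t_{11}=0.
\]
\end{lemma}

\begin{proof}
Apply (D1) to $U\subset Q$ and then to $U\cap V\subset U$. This shows that taking diagonal values is an isomorphism
\[
\Hom(P_U,K_V)\simeq\Hom(P,K)^4.
\]
So $\Tot$ defines an additive function $\tau$ on quadruples of maps $P\to K$. We have $\Tot(B)=0$ by (D3), hence $\tau(t)=0$.

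Let $S\subset\Box$ be a vertex or an edge, and put $Z=S^{op}\times S$. Since $S$ is convex, $U\cap Z$ is a lower subset of $U$ and $V\cap Z$ is an upper subset of $V$. By (D1), the identity maps on these intersections extend to morphisms $x_S:P_U\to P_Z$ and $y_S:K_Z\to K_V$. For $g:P\to K$, the composite
\begin{equation}\label{eq:face}
P_U\xrightarrow{x_S}P_Z\xrightarrow{g_Z}K_Z\xrightarrow{y_S}K_V
\end{equation}
corresponds to the quadruple $g[S]$ which equals $g$ on $S$ and $0$ elsewhere.

If $S$ is an edge, all arrows of $P_Z$ in the $j$-direction parallel to $S$ are invertible. So $\Tot(P_Z)=0$ and $\tau(g[S])=0$. Modulo the quadruples attached to edges we have $g[01]\equiv g[10]\equiv-g[00]$ and $g[11]\equiv g[00]$. Therefore
\[
\tau(h[00])=\tau(t)=0,\qquad\text{where }h=t_{00}-t_{01}-t_{10}+t_{11}.
\]

Now let $S=\{00\}$, and restrict $x_S$ to a square $\Box^{op}\times\{b\}$. For $b=00$ we get an isomorphism. For $b\neq00$ the target is zero, and the source is $P$ on the face $\{i\le b\}$ and zero elsewhere. This face has positive dimension, so the source has total cofiber zero. Thus $x_S$ becomes invertible after taking cones in the two $i$-directions, and $\Tot(x_S)$ is invertible. The same argument on the squares $\{a\}\times\Box$ shows that $\Tot(y_S)$ is invertible.

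By \eqref{eq:face}, it follows that $\Tot(h_Z)=0$. The single point of $Z$ is final in the $i$-directions and initial in the $j$-directions, so $\Tot(h_Z)$ is isomorphic to $\Sigma^2h$. Hence $h=0$.
\end{proof}

\subsection{Pairings of coherent squares}

\subsubsection{}
Assume now that $\D$ is closed symmetric monoidal: each $\D(I)$ is a closed symmetric monoidal category, restriction functors are monoidal, and $\otimes$ preserves homotopy colimits in each variable. The letters $i,j,l$ denote variables, and an expression such as $F(l)$ denotes the coherent diagram obtained by pulling $F$ back along the projection to the variable $l$. The letters $a,b$ denote fixed elements.

Let $J$ be a finite poset, $F\in\D(\Box)$ and $N\in\D(J)$. Put
\[
W=\{(i,j,l)\in\Box^{op}\times J\times\Box:l\le i\},
\]
and let $q:W\to\Box^{op}\times J$ be the projection. Define
\[
H(F,N)=q_*\uHom\bigl(F(l),N(j)\bigr)\in\D(\Box^{op}\times J).
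\]
By adjunction, for $A\in\D(\Box^{op}\times J)$ we have
\begin{equation}\label{eq:H}
\Hom(A,H(F,N))=\Hom_{\D(W)}\bigl(A(i,j)\otimes F(l),N(j)\bigr).
\end{equation}
Let $\ev$ be the morphism on $W$ which corresponds to the identity of $H(F,N)$.

\begin{lemma}\label{lem:H}
The value of $\ev$ at $(a,b,a)$ identifies $H(F,N)(a,b)$ with $\uHom(F(a),N(b))$.
\end{lemma}

\begin{proof}
Let $P$ be an object. In \eqref{eq:H} take $A=P_Z$, where $Z$ is the upper subset with least element $(a,b)$. By (D1) and (D2), the left side is $\Hom(P,H(F,N)(a,b))$. By (D1), the right side is the set of maps $P\otimes F(l)\to N(j)$ on
\[
W'=\{(i,j,l):l\le i\le a,\ b\le j\}.
\]
The projection $W'\to\{l\in\Box:l\le a\}$ has the left adjoint section $l\mapsto(a,b,l)$. By (D2), these maps therefore amount to maps from $P\otimes F$ to the constant diagram $N(b)$ on $\{l\le a\}$, and hence to maps $P\otimes F(a)\to N(b)$. The resulting bijection sends $y$ to $\ev_{(a,b,a)}\circ(y\otimes1)$, and the Yoneda lemma concludes.
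\end{proof}

\subsubsection{}\label{num:abstract}
Let $P,R,K_1,K_2$ be objects and let $F,G\in\D(\Box)$. Assume that the canonical maps
\begin{equation}\label{eq:hyp}
\uHom(F(a),K_1)\otimes G(b)\to\uHom(F(a),K_1\otimes G(b))
\end{equation}
are invertible for all $a,b\in\Box$. Consider two morphisms in $\D(\Box)$,
\[
\bar u:P\otimes F\to K_1\otimes G,\qquad\bar v:G\otimes R\to F\otimes K_2.
\]
By \eqref{eq:hyp}, $\bar u_a$ corresponds to a map $\tilde u_a:P\to\uHom(F(a),K_1)\otimes G(a)$. Let $t_a$ be the composite
\begin{equation}\label{eq:t}
\begin{split}
P\otimes R&\xrightarrow{\tilde u_a}\uHom(F(a),K_1)\otimes G(a)\otimes R\\
&\xrightarrow{\bar v_a}\uHom(F(a),K_1)\otimes F(a)\otimes K_2\xrightarrow{\epsilon}K_1\otimes K_2.
\end{split}
\end{equation}

\begin{proposition}\label{prop:abstract}
If $G$ is biCartesian, then $t_{00}-t_{01}-t_{10}+t_{11}=0$.
\end{proposition}

\begin{proof}
Put $F^\vee=H(F,K_1)\in\D(\Box^{op})$. Here $J=\pt$ and $W=V$, so by (D1) the map $\ev$ extends to a morphism $\ev:F^\vee(i)\otimes F(j)\to(K_1)_V$ in $\D(Q)$.

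Using \eqref{eq:H} with $J=\Box$, we define two morphisms in $\D(Q)$,
\[
P_U\xrightarrow{\alpha}H(F,K_1\otimes G)\xleftarrow{\mu}F^\vee(i)\otimes G(j).
\]
The map $\mu$ corresponds to $F^\vee(i)\otimes F(l)\to K_1$ tensored with $G(j)$. By Lemma~\ref{lem:H} its values are the maps \eqref{eq:hyp}, so $\mu$ is invertible. To define $\alpha$ it suffices, by (D1), to give a map on the upper subset $\{l\le i\le j\}$ of $W$. We take
\[
P\otimes F(l)\xrightarrow{\bar u}K_1\otimes G(l)\to K_1\otimes G(j),
\]
where the second arrow is induced by the inequality $l\le j$. Its value at $(a,a,a)$ is $\bar u_a$, so the value of $\mu^{-1}\alpha$ at $(a,a)$ is $\tilde u_a$. Hence the composite
\[
(P\otimes R)_U\xrightarrow{\mu^{-1}\alpha}F^\vee(i)\otimes G(j)\otimes R\xrightarrow{\bar v}F^\vee(i)\otimes F(j)\otimes K_2\xrightarrow{\ev}(K_1\otimes K_2)_V
\]
has diagonal values $t_a$. Each square $F^\vee(a)\otimes G\otimes R$ is biCartesian, so Lemma~\ref{lem:cube} applies.
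\end{proof}

\section{Additivity of the Verdier pairing}\label{sec:add}

In this section we observe that the Verdier pairing has the form \eqref{eq:t}. We assume that $\T$ satisfies (RS).

\subsection{The pairing}

\subsubsection{}
Let $X=X_1\times X_2$, with projections $p_r$. Let $c:C\to X$ and $d:D\to X$ be morphisms, with fiber product $e:E\to X$. Put
\[
c_r=p_rc,\qquad d_r=p_rd,\qquad P=c_!\one_C,\qquad R=d_!\one_D,\qquad K_r=p_r^*\K_{X_r}.
\]
By (F1) we have $P\otimes R\simeq e_!\one_E$. For $L_r\in\T_c(X_r)$, formula \eqref{k3} gives
\begin{equation}\label{eq:shriek}
K_1\otimes p_2^*L_2\simeq p_2^!L_2,\qquad p_1^*L_1\otimes K_2\simeq p_1^!L_1,\qquad K_1\otimes K_2\simeq\K_X.
\end{equation}
Formula \eqref{k4} with $M_2=\one$ gives
\begin{equation}\label{eq:hom}
p_1^*\DD L_1\simeq\uHom(p_1^*L_1,K_1),\qquad\DD L_1\boxtimes L_2\simeq\uHom(p_1^*L_1,K_1\otimes p_2^*L_2),
\end{equation}
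both maps being adjoint to evaluation.

\subsubsection{}\label{num:pairing}
Let $u:c_1^*L_1\to c_2^!L_2$ and $v:d_2^*L_2\to d_1^!L_1$ be morphisms. By adjunction, the projection formula and \eqref{eq:shriek}, they amount to maps
\begin{equation}\label{eq:bar}
\bar u:P\otimes p_1^*L_1\to K_1\otimes p_2^*L_2,\qquad\bar v:p_2^*L_2\otimes R\to p_1^*L_1\otimes K_2.
\end{equation}
By \eqref{eq:hom} and its mirror image, these amount in turn to maps $\tilde u:P\to\DD L_1\boxtimes L_2$ and $\tilde v:R\to L_1\boxtimes\DD L_2$. The \textbf{Verdier pairing} $\langle u,v\rangle:\one_E\to\K_E=e^!\K_X$ is the adjoint of
\begin{equation}\label{eq:pairing}
e_!\one_E\simeq P\otimes R\xrightarrow{\tilde u\otimes\tilde v}(\DD L_1\boxtimes L_2)\otimes(L_1\boxtimes\DD L_2)\xrightarrow{\epsilon\boxtimes\epsilon}K_1\otimes K_2\simeq\K_X.
\end{equation}
This is \cite[Definition 3.1.8]{JY}. Indeed, there $\tilde u$ and $\tilde v$ are viewed as sections of $c^!A$ and $d^!B$, where $A$ and $B$ are their targets. They are multiplied into a section of $e^!(A\otimes B)$ by the map defined as the adjoint of
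\[
e_!\bigl((c^!A)|_E\otimes(d^!B)|_E\bigr)\simeq c_!c^!A\otimes d_!d^!B\to A\otimes B,
\]
and then $\epsilon\boxtimes\epsilon$ is applied.

By the definition of $\tilde v$, evaluating it on $p_2^*L_2$ gives back $\bar v$. So \eqref{eq:pairing} equals
\begin{equation}\label{eq:pairing2}
P\otimes R\xrightarrow{\tilde u}p_1^*\DD L_1\otimes p_2^*L_2\otimes R\xrightarrow{\bar v}p_1^*\DD L_1\otimes p_1^*L_1\otimes K_2\xrightarrow{\epsilon}K_1\otimes K_2.
\end{equation}

\subsection{Motivic derivators and additivity}

\begin{recall}\label{rec:motder}
Let $\mathcal{T}_c$ be a constructible motivic derivator with underlying category $\T$ (\cite[Definition 4.2.4]{JY}, after \cite[Section 2.4]{Ayo}). We use only the following parts of this structure.
\begin{enumerate}
\item For each scheme $Y$, $\mathcal{T}_c(Y,-)$ is a closed symmetric monoidal stable derivator whose value at the point is the monoidal triangulated category $\T_c(Y)$.
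\item The functors $f^*$ on diagrams are monoidal. They commute with restriction of diagrams, as do their right adjoints $f_*$ and, for $f$ smooth, their left adjoints $f_\#$.
\item The adjunctions $(f_!,f^!)$ extend to diagrams, compatibly with restriction and composition. We have $f_!=f_*$ for $f$ proper and $f_!=f_\#$ for $f$ an open immersion (\cite[Section 2.4.4]{Ayo}).
\end{enumerate}
The projection formula $f_!(A\otimes f^*\Gamma)\simeq f_!A\otimes\Gamma$ then holds for diagrams. Indeed, by compactification we may assume that $f$ is proper or an open immersion. In both cases the comparison map is defined by adjunction, and by (2) it is the usual isomorphism at each vertex.
\end{recall}

\begin{theorem}\label{th:add}
Let $\Gamma_r\in\mathcal{T}_c(X_r,\Box)$ for $r=1,2$, and assume that $\Gamma_2$ is biCartesian. Let $u:c_1^*\Gamma_1\to c_2^!\Gamma_2$ and $v:d_2^*\Gamma_2\to d_1^!\Gamma_1$ be morphisms in $\mathcal{T}_c(C,\Box)$ and $\mathcal{T}_c(D,\Box)$. Then
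\[
\langle u_{00},v_{00}\rangle+\langle u_{11},v_{11}\rangle=\langle u_{01},v_{01}\rangle+\langle u_{10},v_{10}\rangle.
\]
In particular Theorem~\ref{intro:add} holds, the last term being zero in that case.
\end{theorem}

\begin{proof}
Take $\D=\mathcal{T}_c(X,-)$, $F=p_1^*\Gamma_1$ and $G=p_2^*\Gamma_2$. The isomorphism $K_1\simeq p_2^!\one$ gives a map $p_{2!}K_1\to\one$. The adjoint of
\[
p_{2!}(K_1\otimes G)\simeq p_{2!}K_1\otimes\Gamma_2\to\Gamma_2
\]
is a map $K_1\otimes G\to p_2^!\Gamma_2$. At each vertex it is the first map of \eqref{eq:shriek}, so it is invertible. Likewise $F\otimes K_2\simeq p_1^!\Gamma_1$. We also have $c_!c^*F\simeq P\otimes F$ and $d_!d^*G\simeq G\otimes R$. So by adjunction $u$ and $v$ give morphisms
\[
\bar u:P\otimes F\to K_1\otimes G,\qquad\bar v:G\otimes R\to F\otimes K_2
\]
in $\D(\Box)$, whose values are the maps \eqref{eq:bar}. The maps \eqref{eq:hyp} are invertible by \eqref{eq:hom}, so we are in the situation of~\ref{num:abstract}. By \eqref{eq:pairing2}, $t_a$ is the adjoint of $\langle u_a,v_a\rangle$. The result follows from Proposition~\ref{prop:abstract}.
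\end{proof}

\section{The characteristic class of a motive}\label{sec:cc}

In this section we deduce the characterization of the characteristic class. We continue to assume (RS).

\subsection{The class of a Chow motive}

\subsubsection{}\label{num:cc}
Let $X$ be any scheme, $M\in\T_c(X)$ and $u:M\to M$. Take $X_1=X_2=X$, let $c$ and $d$ be the diagonal $\delta$, and put $C_X(M,u)=\langle u,1_M\rangle$. We have $p_{1!}(A\otimes\delta_*\one)\simeq\delta^*A$ for all $A$. For $v=1_M$, the map $\bar v:p_2^*M\otimes\delta_*\one\to p_1^!M$ is adjoint to the identity of $M$. Taking the adjoint of \eqref{eq:pairing2} along $p_1$ and using the projection formula, we find that $C_X(M,u)$ is the composite
\begin{equation}\label{eq:cc}
\one_X=\delta^*\delta_*\one_X\xrightarrow{\delta^*\tilde u}\DD M\otimes M\xrightarrow{\epsilon}\K_X.
\end{equation}
This has two consequences.
\begin{enumerate}
\item Let $s:N\to M$ and $r:M\to N$ satisfy $rs=1_N$. Then $\widetilde{sr}=(\DD r\boxtimes s)\circ\widetilde{1_N}$ and $\epsilon\circ(\DD r\otimes s)=\epsilon$. Hence $C_X(N)=C_X(M,sr)$.
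\item Twisting $M$ by $\one(n)$ tensors the two arrows of \eqref{eq:cc} with the coevaluation and the evaluation of $\one(n)$. So it multiplies $C_X(M,u)$ by the trace of the identity of $\one(n)$.
\end{enumerate}

\subsubsection{}\label{num:w}
Let $f:Y\to X$ be proper and $M=f_*\one_Y$. Let $z:Y\times_XY\to Y\times Y$ be the inclusion and $q_2:Y\times Y\to Y$ the second projection. Adjunction and base change give
\[
\Hom(M,M)=\Hom(f^*f_*\one,\one)=\Hom(q_{2!}z_*\one,\one)=\Hom(z_*\one,\K_Y\boxtimes\one).
\]
Let $w$ be the image of $u$. The diagonal $\delta_Y$ factors through $z$, so $\delta_Y^*w$ is a map $\one_Y\to\K_Y$. Recall that the push-forward of such a map $y$ is the composite $f_*(y):\one_X\to f_*\one_Y\to f_*\K_Y\to\K_X$.

\begin{proposition}\label{prop:chow}
We have $C_X(f_*\one_Y,u)=f_*(\delta_Y^*w)$.
\end{proposition}

\begin{proof}
We have $\DD M=f_*\K_Y$. Under this identification, $\epsilon$ is the product $f_*\K_Y\otimes f_*\one\to f_*\K_Y$ followed by the counit $f_*\K_Y\to\K_X$. We claim that $w$ is the composite
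\begin{equation}\label{eq:w}
z_*\one=(f\times f)^*\delta_*\one\xrightarrow{\tilde u}f^*f_*\K_Y\boxtimes f^*f_*\one\to\K_Y\boxtimes\one.
\end{equation}
Let $w_1:(f\times1)^*\delta_*\one\to\K_Y\boxtimes M$ be the analogous composite formed in the first factor only. By the projection formula for $f\times1$, the map $\bar u=\epsilon\circ(\tilde u\otimes1)$ is $(f\times1)_*w_1$ followed by the counit $f_*\K_Y\to\K_X$. Let $\pi:Y\times X\to X$ be the projection, so that $\K_Y\boxtimes M=\pi^!M$. It follows that $w_1$ is adjoint along $\pi$ to $u:M=\pi_!(f\times1)^*\delta_*\one\to M$. By base change along $f$, the map \eqref{eq:w} is then adjoint along $q_2$ to $f^*M\xrightarrow{u}f^*M\to\one$. This proves the claim.

Now apply $\delta_Y^*$ to \eqref{eq:w} and use $(f\times f)\delta_Y=\delta f$. We find that $\delta_Y^*w$ is adjoint to
\[
\one_X\xrightarrow{\delta^*\tilde u}f_*\K_Y\otimes f_*\one\to f_*\K_Y.
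\]
The result follows from \eqref{eq:cc}.
\end{proof}

\subsection{A characterization}

\begin{recall}\label{rec:dm}
Let $k$ be perfect and $\T=\mathbf{DM}_{cdh}(-,\mathbb{Z}[1/p])$, with the derivator given by its model structure. We use the following known facts.
\begin{enumerate}
\item We have $\Hom(\one_X,\K_X)\simeq CH_0(X)[1/p]$, compatibly with proper push-forward. If $W$ is smooth of pure dimension $m$, then $\K_W\simeq\one(m)[2m]$, and for a closed immersion $z:Z\to W$ we have
\[
\Hom(z_*\one,\one(n)[2n])\simeq CH_{m-n}(Z)[1/p].
\]
Forgetting the support corresponds to $z_*$. For $Z=W$, pull-back along morphisms of smooth schemes is the usual pull-back of cycle classes (\cite[Section 8]{CD2}, \cite[Lecture 19]{MVW}, \cite{Jin1}).
\item The symmetry of $\one(1)\otimes\one(1)$ is the identity, so the identity of $\one(n)$ has trace $1$. The direct image of $\one$ along $\mathbb{P}^m_Y\to Y$ is $\bigoplus_{s=0}^m\one(-s)[-2s]$ (\cite[Lecture 15]{MVW}).
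\item As a triangulated category, $\T_c(X)$ is generated by the direct summands of finite sums of objects $f_*\one_Y(n)[2n]$, with $f$ proper and $Y$ smooth. This follows from the existence of the bounded Chow weight structure (\cite{BI}, \cite[Corollary 1.5.7]{Bon}).
\end{enumerate}
\end{recall}

\begin{theorem}\label{th:cc}
Let $k$ be perfect. Then $M\mapsto C_X(M)$ is the only function from $\mathbf{DM}_{cdh,c}(X,\mathbb{Z}[1/p])$ to $CH_0(X)[1/p]$ with the following two properties.
\begin{enumerate}
\item It is additive along distinguished triangles.
\item Let $f:Y\to X$ be proper, with $Y$ smooth of pure dimension $d$. Let $u$ be an idempotent of $f_*\one_Y(n)$, with associated cycle class $u'\in CH_d(Y\times_XY)[1/p]$. Then its value on the image of $u$ is $f_*\Delta^!u'$, where $\Delta^!$ is the refined Gysin map of $\delta_Y:Y\to Y\times Y$.
\end{enumerate}
Moreover $C_X(f_*\one_Y(n),u)=f_*\Delta^!u'$ for every endomorphism $u$.
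\end{theorem}

\begin{proof}
Every distinguished triangle comes from a coherent biCartesian square. So (1) is Theorem~\ref{th:add} applied to identity maps.

For the last assertion we may assume $n=0$, by \ref{num:cc}(2) and \ref{rec:dm}(2). The class $u'$ is the one corresponding to $w$ under \ref{rec:dm}(1). Hence $\delta_Y^*w$ is the pull-back of $z_*u'$ along $\delta_Y$, which equals $\Delta^!u'$ by \cite[Theorem 6.2(a)]{Ful}. Proposition~\ref{prop:chow} now gives the formula, and (2) follows by \ref{num:cc}(1).

For uniqueness, consider a finite sum $\bigoplus_sf_{s*}\one_{Y_s}(n_s)[2n_s]$ as in \ref{rec:dm}(3), with each $Y_s$ connected. Put $n=\max n_s$ and $Y=\coprod_sY_s\times\mathbb{P}^{d-\dim Y_s}$, with $d$ large. By \ref{rec:dm}(2), the sum is a direct summand of $f_*\one_Y(n)[2n]$. So (1) and (2) determine the function on all its direct summands, and then on all objects by \ref{rec:dm}(3).
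\end{proof}

\subsection{Remarks on the statements}

\begin{remark}\label{rk:sums}
The preservation of sums in (G) is necessary for Theorem~\ref{th:kun}(3). For $X=\Spec(k)$ and $L=\bigoplus_I\one$, the map $\kappa_L$ is $\bigoplus_I\Psi N\to\Psi(\bigoplus_IN)$. Any family $(N_s)_{s\in I}$ is a retract of the constant family with value $N=\bigoplus_sN_s$. So if all $\kappa_L$ are invertible, then $\Psi$ preserves sums.
\end{remark}

\begin{remark}
A second expression for $C_X(f_*\one_Y,u)$, in terms of the Euler class, is proposed in \cite[Proposition 5.1.15]{JY}. For $u=1$ and $cdh$-motives it reads $f_*c_d(T_Y)$, and follows from Theorem~\ref{th:cc} by the self-intersection formula. We do not assert it in general, because it depends only on the composite of $u$ with $\one_X\to f_*\one_Y$. For $X=\Spec(k)$ and $Y=\mathbb{P}^1$, the identity and the projector onto $\one$ have the same composite, but their classes are $2$ and $1$.
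\end{remark}

\begin{thebibliography}{CCRY}

\bibitem[Ayo]{Ayo} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique}, Ast\'erisque 314--315 (2007).

\bibitem[Bon]{Bon} M.~Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).

\bibitem[BD]{BD} M.~Bondarko, F.~D\'eglise, \emph{Dimensional homotopy $t$-structures in motivic homotopy theory}, Adv. Math. 311 (2017).

\bibitem[BI]{BI} M.~Bondarko, M.~Ivanov, \emph{On Chow weight structures for $cdh$-motives with integral coefficients}, St. Petersburg Math. J. 27 (2016).

\bibitem[CCRY]{CCRY} S.~Carmeli, B.~Cnossen, M.~Ramzi, L.~Yanovski, \emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.

\bibitem[Cis]{Cis} D.-C.~Cisinski, \emph{Cohomological methods in intersection theory}, arXiv:1905.03478.

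\bibitem[CD1]{CD1} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, 2019.

\bibitem[CD2]{CD2} D.-C.~Cisinski, F.~D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra Volume (2015).

\bibitem[EK]{EK} E.~Elmanto, A.~Khan, \emph{Perfection in motivic homotopy theory}, Proc. London Math. Soc. 120 (2020); arXiv:1812.07506.

\bibitem[Fer]{Fer} D.~Ferrand, \emph{On the non additivity of the trace in derived categories}, arXiv:math/0506589.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gal]{Gal} M.~Gallauer Alves de Souza, \emph{Traces in monoidal derivators, and homotopy colimits}, Adv. Math. 261 (2014); arXiv:1303.0153.

\bibitem[Gro]{Gro} M.~Groth, \emph{Derivators, pointed derivators and stable derivators}, Algebr. Geom. Topol. 13 (2013).

\bibitem[GPS]{GPS} M.~Groth, K.~Ponto, M.~Shulman, \emph{The additivity of traces in monoidal derivators}, J. K-Theory 14 (2014); arXiv:1212.3277.

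\bibitem[HM]{HM} C.~Heyer, L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[Jin1]{Jin1} F.~Jin, \emph{Borel--Moore motivic homology and weight structure on mixed motives}, Math. Z. 283 (2016).

\bibitem[Jin2]{Jin2} F.~Jin, \emph{Trace maps in motivic homotopy and local terms}, arXiv:2010.09292.

\bibitem[JY]{JY} F.~Jin, E.~Yang, \emph{K\"unneth formulas for motives and additivity of traces}, Adv. Math. 376 (2021); arXiv:1812.06441.

\bibitem[LZ]{LZ} Q.~Lu, W.~Zheng, \emph{Categorical traces and a relative Lefschetz--Verdier formula}, Forum Math. Sigma 10 (2022); arXiv:2005.08522.

\bibitem[May]{May} J.~P.~May, \emph{The additivity of traces in triangulated categories}, Adv. Math. 163 (2001), 34--73.

\bibitem[MVW]{MVW} C.~Mazza, V.~Voevodsky, C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Mathematics Monographs 2, 2006.

\bibitem[Ols]{Ols} M.~Olsson, \emph{Motivic cohomology, localized Chern classes, and local terms}, Manuscripta Math. 149 (2016).

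\bibitem[PS]{PS} K.~Ponto, M.~Shulman, \emph{The linearity of traces in monoidal categories and bicategories}, Theory Appl. Categ. 31 (2016), 594--689.

\bibitem[Pre]{Pre} B.~Preis, \emph{Motivic nearby cycles functors, local monodromy and universal local acyclicity}, arXiv:2305.03405.

\bibitem[Ram]{Ram} M.~Ramzi, \emph{The additivity of traces in stable $\infty$-categories}, arXiv:2109.01512.

\bibitem[SGA5]{SGA5} A.~Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$}, Lecture Notes in Mathematics 589, Springer, 1977.

\bibitem[Xio]{Xio} J.~Xiong, \emph{Additivity of non-acyclicity classes for constructible \'etale sheaves}, arXiv:2505.24345.

\end{thebibliography}

\end{document}
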